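\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Short proofs for planar graphs with the most induced 4-cycles or 5-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Savery determined, for large $n$, the maximum numbers of induced 4-cycles and of induced 5-cycles in an $n$-vertex planar graph, together with all the extremal graphs. The maximum for 5-cycles was found independently by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia, and Zamora. We give short, self-contained proofs of both theorems, including the classification of the extremal graphs. Our proof for 4-cycles applies to every $n\geq 4$.
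\end{abstract}

\section{Introduction}

How many induced copies of a fixed graph $H$ can an $n$-vertex graph have? The question goes back to Pippenger and Golumbic \cite{pippenger}, and for $H=C_5$ it was answered for large $n$ by Balogh, Hu, Lidick\'y, and Pfender \cite{balogh}. Here the host graph is planar. Let $f_I(n,H)$ be the largest number of induced copies of $H$ in a planar graph on $n$ vertices, and let $f(n,H)$ be the largest number of copies, induced or not.

Hakimi and Schmeichel \cite{hakimi} found $f(n,C_3)$ and $f(n,C_4)$, and Gy\H{o}ri, Paulos, Salia, Tompkins, and Zamora \cite{gyori} found $f(n,C_5)$. For longer cycles $f(n,C_k)$ is known asymptotically; see \cite{cox,lv} for even $k$ and \cite{liuwu} for odd $k$. In the induced problem, Savery \cite{savery,savery6} obtained $f_I(n,C_k)$ and the extremal graphs for $k\in\{4,5,6\}$ and large $n$. Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia, and Zamora \cite{ghosh} found $f_I(n,C_5)$ first asymptotically and then, independently of Savery, exactly for large $n$. Longer odd cycles have been treated in \cite{wang} under the assumption that there are no shorter odd cycles.

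The purpose of this paper is to give short proofs of the two theorems of \cite{savery}. The first is proved there for large $n$.

\begin{theorem}\label{thm4}
For every $n\geq 4$ we have $f_I(n,C_4)=\binom{n-2}{2}$, and $K_{2,n-2}$ is the only $n$-vertex planar graph attaining this value.
\end{theorem}

The extremal graphs for 5-cycles are as follows (see Figure \ref{fig}).

\begin{definition}\label{def:form}
A graph on $n\geq 19$ vertices is \emph{of the required form} if its vertices can be named $w,u_1,u_2,u_3,z_1$ and
\begin{equation}\label{eq:list}
z_6,\ a_1,\dots,a_{|A|},\ z_2,\ z_3,\ z_4,\ b_1,\dots,b_{|B|},\ z_5,\ c_1,\dots,c_{|C|},
\end{equation}
where $A=\{a_i\}$, $B=\{b_i\}$, and $C=\{c_i\}$, so that the following hold.
\begin{enumerate}
\item Any two of $|A|+1$, $|B|+1$, and $|C|+4$ differ by at most one.
\item The triangles $u_1u_2u_3$ and $u_1u_2z_1$ and the path $z_2z_3z_4$ are present. The vertex $w$ is joined to all of \eqref{eq:list}, $u_1$ to $A\cup\{z_6,z_2\}$, $z_1$ to $\{z_2,z_3,z_4\}$, $u_2$ to $B\cup\{z_4,z_5\}$, and $u_3$ to $C\cup\{z_5,z_6\}$.
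\item Every other edge joins two cyclically consecutive terms of \eqref{eq:list}.
\end{enumerate}
\end{definition}

This is the family of \cite[Definition 1]{savery}. There condition 1 is written out for each residue of $n$ modulo 3, using the symmetry between $A$ and $B$ to take $|A|\geq|B|$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (u1) at (160:1.1); \coordinate (u2) at (20:1.1);
\coordinate (u3) at (270:1.1); \coordinate (z1) at (90:1.5);
\draw[dashed] (120:2.5) arc (120:420:2.5);
\draw (60:2.5) arc (60:120:2.5);
\draw (u1)--(u2)--(u3)--(u1)--(z1)--(u2);
\foreach \t in {120,145,170,195,220} \draw (u1)--(\t:2.5);
\foreach \t in {60,35,10,-15,-40} \draw (u2)--(\t:2.5);
\foreach \t in {-40,-65,-90,-115,220} \draw (u3)--(\t:2.5);
\foreach \t in {60,90,120} \draw (z1)--(\t:2.5);
\foreach \t in {120,145,170,195,220,60,35,10,-15,-40,-65,-90,-115,90}
  \fill (\t:2.5) circle (2pt);
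\foreach \v/\l in {u1/u_1,u2/u_2,u3/u_3,z1/z_1}
  \node[circle,draw,fill=white,inner sep=1pt] at (\v) {\small $\l$};
\foreach \t/\l in {120/z_2,90/z_3,60/z_4,-40/z_5,220/z_6,170/A,10/B,-90/C}
  \node at (\t:2.9) {$\l$};
\end{tikzpicture}
\caption{The required form. The vertex $w$ lies outside the circle and is joined to every vertex on it. Dashed edges may be present or absent.}
\label{fig}
\end{figure}

Put
\[
h(n)=\left\lfloor \frac{(n-4)^2}{3}\right\rfloor+2=
\begin{cases}
\frac13(n^2-8n+22), & n\equiv 1 \pmod 3,\\
\frac13(n^2-8n+21), & n\equiv 0,2 \pmod 3.
\end{cases}
\]

\begin{theorem}[Savery \cite{savery}]\label{thm5}
For large $n$ we have $f_I(n,C_5)=h(n)$, and the $n$-vertex planar graphs attaining this value are precisely those of the required form.
\end{theorem}

Our proof keeps the outline of \cite{ghosh,savery}: find $u_1,u_2,u_3,w$, and then determine the rest of the graph. Each half becomes much shorter. In the first half, those papers search for a large $K_{2,t}$, and then exclude forests of small maximum degree by a lengthy count of 5-cycles. We replace both steps by one short count in an orientation of the graph (Claim \ref{cl:two}). In the second half, the structure is read off from the equality case of a bound on three forests, for all residues of $n$ at once. A single formula, \eqref{eq:final}, then replaces the ten cases in the appendix of \cite{savery}.

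Several ideas are borrowed, although we prove everything we use beyond basic facts about planar graphs. Lemma \ref{lem:forest}(a) is from \cite{ghosh}, and Claim \ref{cl:link} adapts the argument given there for finding an empty $K_{2,7}$. Also from \cite{ghosh} are the comparison of two forests behind Claim \ref{cl:third} and the deletion of three vertices at a time. The bound $2n-8$ in Claim \ref{cl:equal} and the three kinds of face in Claim \ref{cl:sector} appear in \cite{savery}, with longer proofs. The induction is Simonovits's progressive induction \cite{simonovits}. Orientations of bounded out-degree are a standard tool in algorithms for counting short cycles \cite{chiba,bera}, and cutting along a separating cycle, which we use for Theorem \ref{thm4}, is a standard device for planar graphs (compare \cite{hakimi}).

\subsection{Notation and organisation of the paper}

Graphs are simple and are drawn on the sphere. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. A \emph{pentagon} is an induced 5-cycle. Constants hidden in $O(1)$ are absolute. We set
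\[
\sigma(x_1,x_2,x_3)=x_1x_2+x_2x_3+x_3x_1 .
\]
On triples of integers with sum $n-4$, the maximum of $\sigma$ is $h(n)-2$, and it is attained exactly when any two entries differ by at most one. Since planar graphs have no $K_{3,3}$ minor, they have the following property.
\begin{itemize}
\item[$(\ast)$] Given three disjoint connected sets of vertices, at most two vertices outside them have a neighbour in each.
\end{itemize}

Section \ref{sec:4} proves Theorem \ref{thm4}. Section \ref{sec:5} reduces Theorem \ref{thm5} to two lemmas, whose proofs occupy Sections \ref{sec:key1} and \ref{sec:key2}.

\section{Proof of Theorem \ref{thm4}}\label{sec:4}

The graph $K_{2,n-2}$ has $\binom{n-2}{2}$ induced 4-cycles. We prove the upper bound and uniqueness together by induction on $n$. The case $n=4$ is trivial. For $n=5$, fix an induced 4-cycle. The fifth vertex lies in at most two others, and in two only if its neighbourhood is a pair of opposite vertices of the cycle, which gives $K_{2,3}$.

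Let $G$ be a plane graph on $n\geq 6$ vertices. Suppose first that every induced 4-cycle bounds a face. Extending $G$ to a triangulation, which has $2n-4$ faces, splits each of these faces in two. So there are at most $n-2<\binom{n-2}{2}$ induced 4-cycles.

Otherwise some induced 4-cycle $\Gamma$ has $a\geq1$ vertices on one side and $b\geq1$ on the other. Let $G_1$ and $G_2$ be the subgraphs induced by $\Gamma$ together with each side. An induced 4-cycle lying in neither is called \emph{crossing}. It consists of one vertex from each side and two opposite vertices of $\Gamma$. Thus a pair of vertices from different sides lies in at most two crossing cycles, and in two only if both vertices are adjacent to all of $\Gamma$. Each side has at most one vertex adjacent to all of $\Gamma$.

If there are at most $ab$ crossing cycles, then by induction the number of induced 4-cycles in $G$ is at most
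\[
\binom{a+2}{2}+\binom{b+2}{2}-1+ab=\binom{n-2}{2}.
\]
If there are more, then there are $ab+1$, and both $G_1$ and $G_2$ contain a triangle. By induction each of the two binomial coefficients on the left can then be reduced by one, so the total is less than $\binom{n-2}{2}$.

Equality therefore requires $G_1\cong K_{2,a+2}$, $G_2\cong K_{2,b+2}$, and $ab>0$ crossing cycles. In each $G_i$ the part of size two is a pair of opposite vertices of $\Gamma$, and a crossing cycle exists only if these two pairs coincide. Hence $G\cong K_{2,n-2}$. \qed

\section{Proof of Theorem \ref{thm5}}\label{sec:5}

\subsection{Preliminaries}

For distinct vertices $u,w$ of a planar graph on $n$ vertices, let $d(u,w)=|N(u)\cap N(w)|$. Let $F(u,w)$ be the bipartite graph, without isolated vertices, formed by all edges between $N(u)\setminus N[w]$ and $N(w)\setminus N[u]$. Denote its parts by $X(u,w)\subseteq N(u)$ and $Y(u,w)\subseteq N(w)$, and its number of edges by $e(u,w)$. If $u$ and $w$ are non-adjacent, then a pentagon containing both consists of $u$, $w$, one common neighbour, and one edge of $F(u,w)$.

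\begin{lemma}\label{lem:forest}
\textup{(a)} If $d(u,w)\geq1$, then $F(u,w)$ is a forest, so $e(u,w)\leq n-d(u,w)$.

\textup{(b)} If $u,u'\notin N[w]$ are distinct, then $|X(u,w)\cap X(u',w)|\leq2$.
\end{lemma}

\begin{proof}
(a) A cycle $x_1y_1x_2y_2\dots$ in $F(u,w)$, with $x_1\in X(u,w)$, together with $u$, $w$, and a common neighbour, gives a subdivision of $K_{3,3}$ with parts $\{u,y_1,y_2\}$ and $\{w,x_1,x_2\}$. The inequality follows because $F(u,w)$ contains no common neighbour of $u$ and $w$.

(b) Apply $(\ast)$ to $\{u\}$, $\{u'\}$, and $N[w]$.
\end{proof}

We shall count pentagons through a vertex $w$ by the edge opposite $w$. If $xx'$ is an edge of $G-N[w]$, then the pentagons in which it is opposite $w$ correspond to the non-adjacent pairs $y,y'\in N(w)$ with
\begin{equation}\label{eq:private}
y\in N(x)\setminus N(x'),\qquad y'\in N(x')\setminus N(x).
\end{equation}

\begin{lemma}\label{lem:lower}
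For each $n\geq19$ there are $n$-vertex graphs of the required form. Each is planar and has at least $h(n)$ pentagons.
\end{lemma}

\begin{proof}
The numbers $\alpha=|A|+1$, $\beta=|B|+1$, and $\gamma=|C|+4$ must be as equal as possible with sum $n-4\geq 15$. This can be achieved, and it makes $A$, $B$, and $C$ non-empty. Figure \ref{fig} shows planarity. For each of the five edges $u_1u_2$, $u_1u_3$, $u_2u_3$, $u_1z_1$, $u_2z_1$, no pair satisfying \eqref{eq:private} is cyclically consecutive in \eqref{eq:list}. So these edges give
\[
(\alpha+1)(\beta+1)+\alpha(\gamma-3)+\beta(\gamma-3)+2\alpha+2\beta=\sigma(\alpha,\beta,\gamma)+1=h(n)-1
\]
pentagons through $w$. One more is $u_1z_2z_3z_4u_2$.
\end{proof}

\subsection{Two key lemmas}

\begin{definition}
A planar graph on $n$ vertices is \emph{tight} if it has at least $h(n)$ pentagons, each vertex lies in at least $\frac{2n}{3}-4$ pentagons, and each set of three vertices meets at least $2n-11$ pentagons.
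\end{definition}

\begin{definition}
Let $u$ and $w$ be distinct non-adjacent vertices. A common neighbour $v$ is a \emph{link} of $\{u,w\}$ if every pentagon through $v$ contains $u$ and $w$, and every neighbour of $v$ other than $u$ and $w$ is adjacent to both $u$ and $w$.
\end{definition}

Note that a link of $\{u,w\}$ lies in at most $e(u,w)$ pentagons.

\begin{lemma}\label{key1}
For large $n$, every tight graph on $n$ vertices contains a triangle $u_1u_2u_3$ and a further vertex $w$, adjacent to no $u_i$, such that each pair $\{u_i,w\}$ has a link.
\end{lemma}

\begin{lemma}\label{key2}
A tight graph on $n\geq19$ vertices which contains the configuration in Lemma \ref{key1} has exactly $h(n)$ pentagons and is of the required form.
\end{lemma}

\subsection{Proof of Theorem \ref{thm5} given the key lemmas}

By Lemma \ref{lem:lower}, $g(n)=f_I(n,C_5)-h(n)$ is a non-negative integer for $n\geq19$. Let $n$ be large and let $G$ be an $n$-vertex planar graph with $f_I(n,C_5)$ pentagons. If $G$ is tight, then the key lemmas show that $g(n)=0$ and that $G$ is of the required form. If $G$ is not tight, then since
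\[
h(n)-h(n-1)\geq \tfrac{2n}{3}-4\qquad\text{and}\qquad h(n)-h(n-3)=2n-11,
\]
deleting one vertex or three vertices gives
\begin{equation}\label{eq:drop}
g(n)<\max\{g(n-1),g(n-3)\}.
\end{equation}
So for every large $n$, either $g(n)=0$ or \eqref{eq:drop} holds. The maximum of three consecutive values of $g$ therefore falls by at least one every three steps until it reaches zero, where it stays. Thus $g(n)=0$ for all large $n$. Then \eqref{eq:drop} is impossible for large $n$, so every extremal graph is tight, and hence of the required form. The converse follows from Lemma \ref{lem:lower}. \qed

\section{Proof of Lemma \ref{key1}}\label{sec:key1}

Let $n$ be large, and fix a drawing of a tight graph $G$ on $n$ vertices. Put $\varepsilon=10^{-4}$, and call a pair $\{u,w\}$ \emph{heavy} if $d(u,w)\geq\varepsilon n$.

\begin{claim}\label{cl:link}
Every heavy pair is non-adjacent and has a link.
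\end{claim}

\begin{proof}
Let $\{u,w\}$ be heavy, let $d=d(u,w)$, and list the common neighbours in their cyclic order around $u$ as $q_i$, $i\in\mathbb Z_d$. The paths $uq_iw$ cut the sphere into $d$ regions. By averaging, some eight consecutive regions have at most $8/\varepsilon$ interior vertices in total. We may assume that they run from $q_{-4}$ to $q_4$. Let $S$ be the set of vertices interior to the two regions on either side of $q_0$.

Let $x\in S\cup\{q_0\}$, and consider a pentagon through $x$ that does not contain both $u$ and $w$. It remains connected when $u$ and $w$ are removed. To leave the eight closed regions it would need $x$, all of $q_1,\dots,q_4$ or all of $q_{-1},\dots,q_{-4}$, and a sixth vertex. Hence there are only $O(1)$ such pentagons, and so
\begin{equation}\label{eq:most}
\text{$x$ lies in at least $\tfrac{2n}{3}-O(1)$ pentagons containing both $u$ and $w$.}
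\end{equation}
Taking $x=q_0$ shows that $u$ and $w$ are non-adjacent and that $e(u,w)\geq\frac{2n}{3}-O(1)$. By Lemma \ref{lem:forest}(a), $d\leq\frac n3+O(1)$.

Suppose that $S\neq\emptyset$. The forest $F(u,w)$ avoids $u$, $w$, and all the $q_i$, so each of its edges that meets $S$ lies within $S$. Some $x\in S$ is therefore on at most one edge of $F(u,w)$. As $x$ is not a common neighbour of $u$ and $w$, it lies in at most $d$ pentagons containing both, contrary to \eqref{eq:most}.

Thus $S=\emptyset$ and $N(q_0)\subseteq\{u,w,q_{-1},q_1\}$. A pentagon through $q_0$ then contains one of the paths $uq_0w$ and $q_{-1}q_0q_1$. In the second case it avoids $u$ and $w$, since each is adjacent to three of its vertices. It must then pass through every $q_i$, which is impossible. So $q_0$ is a link.
\end{proof}

A link lies in at least $\frac{2n}{3}-4$ pentagons, so the forest of a heavy pair has at least that many edges, and hence at least that many vertices. Consequently
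\begin{equation}\label{eq:overlap}
\text{the forests of any two heavy pairs share at least $n/4$ vertices.}
\end{equation}

\begin{claim}\label{cl:two}
There are two heavy pairs with exactly one vertex in common.
\end{claim}

\begin{proof}
Every subgraph of $G$ has a vertex of degree at most 5, so $G$ has an orientation with all out-degrees at most 5. Directions cannot alternate around an odd cycle, so each pentagon can be written as $x_1x_2x_3x_4x_5$ with $x_2\to x_3\to x_4$. There are at most $6n$ choices for $(x_1,x_2)$, and then at most 25 for $(x_3,x_4)$. Unless $\{x_1,x_4\}$ is heavy, there are fewer than $\varepsilon n$ choices for $x_5$. So at most $150\varepsilon n^2$ pentagons contain no heavy pair.

A heavy pair $\{u,w\}$ lies in at most $d(u,w)e(u,w)\leq n^2/4$ pentagons, by Lemma \ref{lem:forest}(a). Since $(150\varepsilon+\frac14)n^2<h(n)$, there are two distinct heavy pairs $P$ and $P'$. If they meet, we are done. Otherwise, by \eqref{eq:overlap}, at least $n/4$ vertices have a neighbour in $P$ and a neighbour in $P'$. So some $x\in P$ and $x'\in P'$ have $d(x,x')\geq n/16$, and the pairs $P$ and $\{x,x'\}$ are as claimed.
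\end{proof}

\begin{claim}\label{cl:third}
If $\{u,w\}$ and $\{u',w\}$ are distinct heavy pairs, then $u$ and $u'$ have a common neighbour $u''$ such that $\{u'',w\}$ is heavy.
\end{claim}

\begin{proof}
Let $X,Y$ be the parts of $F(u,w)$ and let $X',Y'$ be those of $F(u',w)$. The sets $Y$ and $Y'$ lie in $N(w)$, while $X$ and $X'$ avoid $N[w]$. Lemma \ref{lem:forest}(b) gives $|X\cap X'|\leq2$, so $|Y\cap Y'|\geq\frac n4-2$ by \eqref{eq:overlap}.

A vertex of $Y\cap Y'$ is adjacent to neither $u$ nor $u'$. If it has no neighbour in $X\cap X'$, then it has a neighbour in each of the disjoint connected sets
\[
\{u\}\cup\bigl(X\setminus(X'\cup\{u'\})\bigr),\qquad
\{u'\}\cup\bigl(X'\setminus(X\cup\{u\})\bigr),\qquad \{w\}.
\]
By $(\ast)$ there are at most two such vertices. Hence some $u''\in X\cap X'$ has at least $\frac n8-2$ neighbours in $N(w)$.
\end{proof}

Take heavy pairs $\{u_1,w\}$ and $\{u',w\}$ from Claim \ref{cl:two}. Claim \ref{cl:third} gives a heavy pair $\{u_2,w\}$ with $u_2$ adjacent to $u_1$. Applied again, to $\{u_1,w\}$ and $\{u_2,w\}$, it gives a heavy pair $\{u_3,w\}$ with $u_3$ adjacent to both $u_1$ and $u_2$. Claim \ref{cl:link} now completes the proof. \qed

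\section{Proof of Lemma \ref{key2}}\label{sec:key2}

Let $G$ be the given graph, with a fixed drawing, and let $v_i$ be a link of $\{u_i,w\}$. Throughout this section $\{i,j,k\}=\{1,2,3\}$. Write $U=\{u_1,u_2,u_3\}$, $W=N(w)$, and $F_i=F(u_i,w)$.

Apart from $u_i$ and $w$, all neighbours of $v_i$ lie in $W\cap N(u_i)$. It follows that $v_i$ is not adjacent to $u_j$, and then that $v_i$ and $v_j$ are distinct and non-adjacent. So $u_iv_iwv_ju_j$ is a pentagon. Each of these three pentagons contains two of $v_1,v_2,v_3$, so at most $\sum_i|E(F_i)|-3$ pentagons meet $\{v_1,v_2,v_3\}$. Since $G$ is tight,
\begin{equation}\label{eq:atleast}
|E(F_1)|+|E(F_2)|+|E(F_3)|\geq 2n-8 .
\end{equation}

The triangle and the three paths $u_iv_iw$ cut the sphere into four open regions. One is bounded by the triangle. The others are the \emph{sectors} $S_k$, bounded by the cycles $u_iv_iwv_ju_j$. Let $W_0$ be the set of vertices in $W$ with a neighbour in $U$, and let $Q=V(G)\setminus(U\cup W_0\cup\{w\})$, so that $|W_0|+|Q|=n-4$. Let $Q_k$ be the set of vertices of $Q$ in $S_k$. For $i\neq k$, let $F_{ik}$ be the forest, without isolated vertices, formed by the edges of $F_i$ with both ends in $S_k$.

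\begin{claim}\label{cl:equal}
We have $Q=Q_1\cup Q_2\cup Q_3$. Each $F_{ik}$ contains all of $Q_k$, and each of its components contains a vertex adjacent to $w$ and $u_j$ but not to $u_i$.
\end{claim}

\begin{proof}
We bound the left side of \eqref{eq:atleast} from above. A vertex $y\in W_0$ is some $v_i$ or lies in a sector, so it has one or two neighbours in $U$. In both cases there are exactly two ordered pairs $(i,j)$ with $y$ adjacent to $u_j$ but not to $u_i$, that is, with $u_jy\in E(F_i)$. So the edges meeting $U$ contribute $2|W_0|$ to the sum.

Any other edge of $F_i$ has an end outside $U\cup W\cup\{w\}$, and so it avoids $v_1,v_2,v_3$. Its ends therefore lie in one region, which has $u_i$ and $w$ on its boundary. Thus the edge belongs to $F_{ik}$ for some $k\neq i$.

A vertex of $F_{ik}$ outside $Q_k$ lies in $W_0$ and is adjacent to neither $u_i$ nor $u_k$. It is therefore joined to $u_j$ in $F_i$. As $F_i$ is a forest, each component of $F_{ik}$ has at most one such vertex. Hence $|E(F_{ik})|\leq|Q_k|$, with equality only if $F_{ik}$ contains $Q_k$ and every component has such a vertex. Altogether
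\[
\sum_i|E(F_i)|\leq 2|W_0|+2\sum_k|Q_k|\leq 2|W_0|+2|Q|=2n-8 .
\]
By \eqref{eq:atleast} equality holds throughout, which is the claim.
\end{proof}

\begin{claim}\label{cl:sector}
List the neighbours of $w$ in the closure of $S_k$, in their order around $w$, as $v_i=y_1,\dots,y_r=v_j$. There are indices $s\leq t$ such that, in this list, $u_i$ is adjacent exactly to $y_1,\dots,y_s$ and $u_j$ exactly to $y_t,\dots,y_r$. Moreover, one of the following holds.
\begin{itemize}
\item[\textup{(i)}] All vertices in $S_k$ belong to the list, and $t-s\in\{0,1\}$.
\item[\textup{(ii)}] Exactly one vertex $p_k$ in $S_k$ is not in the list, $t>s$, and the neighbours of $p_k$ are $u_i,u_j,y_s,\dots,y_t$.
\end{itemize}
\end{claim}

\begin{proof}
By Claim \ref{cl:equal}, every vertex of $Q_k\setminus W$ lies in $X(u_i,w)\cap X(u_j,w)$. So does $u_k$, because of the edge $u_kv_k$. Lemma \ref{lem:forest}(b) gives $|Q_k\setminus W|\leq1$.

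If $Q_k$ is empty, let $P$ be the path $u_iu_j$. Otherwise $F_{ik}$ and $F_{jk}$ have edges, and each of these edges has an end in $Q_k\setminus W$. So $Q_k\setminus W$ is a single vertex $p_k$, and both forests are stars centred at $p_k$. By Claim \ref{cl:equal}, $p_k$ is adjacent to $u_i$, to $u_j$, to the rest of $Q_k$, to a vertex of $W\cap N(u_i)\setminus N(u_j)$, and to a vertex of $W\cap N(u_j)\setminus N(u_i)$. In this case let $P$ be the path $u_ip_ku_j$.

In both cases every $y_a$ has a neighbour on $P$. The paths from $w$ through the vertices $y_a$ to $P$ lie in a disc bounded by $P$ and $u_jv_jwv_iu_i$, and they do not cross. So if $a<b$, no neighbour of $y_b$ on $P$ comes strictly before a neighbour of $y_a$ on $P$.

Let $y_s$ be the last neighbour of $u_i$ and let $y_t$ be the first neighbour of $u_j$. Then for $a<s$ the only neighbour of $y_a$ on $P$ is $u_i$, and for $a>t$ it is $u_j$. In particular $s\leq t$. The vertices strictly between $y_s$ and $y_t$ lie in $Q_k$, so if $Q_k$ is empty we have (i). Otherwise the last two neighbours of $p_k$ found above can only be $y_s$ and $y_t$, and we have (ii).
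\end{proof}

Thus $G-N[w]$ consists of the triangle $U$ and the vertices $p_k$ that exist. It is connected, and every vertex of $W$ has a neighbour in it. Contracting it to a single vertex produces a drawing of $K_{2,|W|}$, from which we see that
\begin{equation}\label{eq:consec}
\text{each edge within $W$ joins two vertices that are consecutive around $w$.}
\end{equation}
This describes all of $G$, and it remains to count. Define $\mu_k=t-s\in\{0,1\}$ in case (i), and $\mu_k=t-s+1\geq2$ in case (ii). Put
\[
d_k=d(u_k,w),\qquad n_k=d_k+\mu_k-1 .
\]
We have $|W|=\sum_kd_k+\sum_k(t-s-1)$, with $s$ and $t$ taken in $S_k$. Adding the vertices $p_k$ gives $n_1+n_2+n_3=n-4$.

\begin{claim}\label{cl:through}
At most $\sigma(n_1,n_2,n_3)-\sigma(\mu_1,\mu_2,\mu_3)+|\{k:\mu_k\geq1\}|$ pentagons contain $w$.
\end{claim}

\begin{proof}
Put $\nu_k=\mu_k-1$. We count the pairs \eqref{eq:private} for the edge $u_iu_j$ and, in case (ii), for $u_ip_k$ and $u_jp_k$. Their number is
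\[
\begin{cases}
(d_i-1)(d_j-1), & \mu_k=0,\\
d_id_j, & \mu_k=1,\\
d_id_j+\nu_k(d_i-1)+\nu_k(d_j-1), & \mu_k\geq2.
\end{cases}
\]
This is $d_id_j+\nu_k(d_i+d_j)-2\nu_k$, reduced by one if $\mu_k=0$. Now sum over $k$ and use
\begin{align*}
\sigma(n_1,n_2,n_3)&=\sum_k\bigl(d_id_j+\nu_k(d_i+d_j)\bigr)+\sigma(\nu_1,\nu_2,\nu_3),\\
\sigma(\mu_1,\mu_2,\mu_3)&=\sum_k2\nu_k+3+\sigma(\nu_1,\nu_2,\nu_3).\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{cl:avoid}
Every pentagon avoiding $w$ is the cycle $u_iy_sy_{s+1}y_tu_j$ of a sector $S_k$ with $\mu_k=3$.
\end{claim}

\begin{proof}
Such a pentagon $\Gamma$ avoids the links $v_1,v_2,v_3$. It meets $U$ in at most a vertex or an edge, so $\Gamma-U$ is connected and lies in a single sector $S_k$. As $u_k$ has no neighbour in $S_k$, it is not on $\Gamma$.

Let $a$ be least with $y_a$ on $\Gamma$. If $a<s$, then by \eqref{eq:consec} the neighbours of $y_a$ on $\Gamma$ are $u_i$ and $y_{a+1}$, which are adjacent. So $a\geq s$, and similarly $\Gamma$ contains no $y_b$ with $b>t$. In case (i) this leaves at most four vertices, so we are in case (ii). Then $p_k$ is adjacent to all the other available vertices, so it is not on $\Gamma$. These other vertices induce a subgraph of the cycle $u_iy_s\dots y_tu_j$, whose length is $\mu_k+2$. Hence $\Gamma$ is this cycle and $\mu_k=3$.
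\end{proof}

By Claims \ref{cl:through} and \ref{cl:avoid}, the number of pentagons in $G$ is at most
\begin{equation}\label{eq:final}
\sigma(n_1,n_2,n_3)+\delta,\qquad
\delta=|\{k:\mu_k\geq1\}|+|\{k:\mu_k=3\}|-\sigma(\mu_1,\mu_2,\mu_3).
\end{equation}
Relabel so that $\mu_1\leq\mu_2\leq\mu_3$. The first two terms of $\delta$ add up to at most $\mu_1+\mu_2+\mu_3$. If $\mu_2\geq1$, then
\[
\sigma(\mu_1,\mu_2,\mu_3)\geq\mu_1+\mu_2\mu_3\geq\mu_1+\mu_2+\mu_3-1,
\]
so $\delta\leq1$. If $\mu_1=\mu_2=0$, then $\delta\leq2$, with equality only for $\mu_3=3$.

Now $\sigma(n_1,n_2,n_3)\leq h(n)-2$, while $G$ has at least $h(n)$ pentagons. So $G$ has exactly $h(n)$ pentagons, $(\mu_1,\mu_2,\mu_3)=(0,0,3)$, any two of $n_1,n_2,n_3$ differ by at most one, and the pentagon of Claim \ref{cl:avoid} is present in $S_3$.

Name this pentagon $u_1z_2z_3z_4u_2$, and put $z_1=p_3$. Let $z_5$ be the common neighbour of $u_2,u_3,w$, and let $z_6$ be that of $u_1,u_3,w$. Let $A$, $B$, and $C$ consist of the remaining neighbours in $W$ of $u_1$, $u_2$, and $u_3$ respectively. Then $(n_1,n_2,n_3)=(|A|+1,|B|+1,|C|+4)$, which gives condition 1 of Definition \ref{def:form}. Claim \ref{cl:sector} and \eqref{eq:consec} give conditions 2 and 3. Hence $G$ is of the required form. \qed

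\begin{thebibliography}{99}

\bibitem{balogh}
J.~Balogh, P.~Hu, B.~Lidick\'y and F.~Pfender.
Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle.
{\em European Journal of Combinatorics}, {\bfseries 52}:47--58, 2016.

\bibitem{bera}
S.~K. Bera, N.~Pashanasangi and C.~Seshadhri.
Linear time subgraph counting, graph degeneracy, and the chasm at size six.
\textit{arXiv:1911.05896}, 2019.

\bibitem{chiba}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
{\em SIAM Journal on Computing}, {\bfseries 14}(1):210--223, 1985.

\bibitem{cox}
C.~Cox and R.~R. Martin.
Counting paths, cycles, and blow-ups in planar graphs.
{\em Journal of Graph Theory}, {\bfseries 101}:521--558, 2022.

\bibitem{ghosh}
D.~Ghosh, E.~Gy\H{o}ri, O.~Janzer, A.~Paulos, N.~Salia and O.~Zamora.
The maximum number of induced $C_5$'s in a planar graph.
{\em Journal of Graph Theory}, {\bfseries 99}(3):378--398, 2022. \textit{arXiv:2004.01162}.

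\bibitem{gyori}
E.~Gy\H{o}ri, A.~Paulos, N.~Salia, C.~Tompkins and O.~Zamora.
The maximum number of pentagons in a planar graph.
{\em Journal of Graph Theory}, {\bfseries 108}(2), 2025. \textit{arXiv:1909.13532}.

\bibitem{hakimi}
S.~L. Hakimi and E.~F. Schmeichel.
On the number of cycles of length $k$ in a maximal planar graph.
{\em Journal of Graph Theory}, {\bfseries 3}(1):69--86, 1979.

\bibitem{liuwu}
Z.~Liu and C.~Wu.
A sharp asymptotic bound for odd cycles in planar graphs.
\textit{arXiv:2608.13162}, 2026.

\bibitem{lv}
Z.~Lv, E.~Gy\H{o}ri, Z.~He, N.~Salia, C.~Tompkins and X.~Zhu.
The maximum number of copies of an even cycle in a planar graph.
\textit{arXiv:2205.15810}, 2022.

\bibitem{pippenger}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
{\em Journal of Combinatorial Theory, Series B}, {\bfseries 19}(3):189--203, 1975.

\bibitem{savery}
M.~Savery.
Planar graphs with the maximum number of induced 4-cycles or 5-cycles.
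{\em Graphs and Combinatorics}, {\bfseries 40}(3):46, 2024. \textit{arXiv:2108.00526}.

\bibitem{savery6}
M.~Savery.
Planar graphs with the maximum number of induced 6-cycles.
{\em Electronic Journal of Combinatorics}, {\bfseries 30}(4):P4.6, 2023.

\bibitem{simonovits}
M.~Simonovits.
A method for solving extremal problems in graph theory, stability problems.
In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 279--319. Academic Press, 1968.

\bibitem{wang}
Y.~Wang, E.~Gy\H{o}ri and Z.~He.
The maximum number of odd cycles in planar graphs forbidding shorter odd cycles.
\textit{arXiv:2607.09624}, 2026.

\end{thebibliography}
\end{document}
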